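\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Cover}{\textnormal{\textsf{Cover}}}
\newcommand{\Blend}{\textnormal{\textsf{Blend}}}
\newcommand{\Color}{\textnormal{\textsf{Color}}}

\title{A Short Proof that Bin Packing with Partition Matroid\\ Admits Additive Error $O(\OPT^{13/14})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

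\begin{document}
\maketitle

\begin{abstract}
In Bin Packing with Partition Matroid, the items are divided into groups, and a unit-size bin may hold only a prescribed number of items from each group. Doron-Arad, Kulik and Shachnai showed how to pack any instance, in polynomial time, in $\OPT+O(\OPT/(\ln\ln\OPT)^{1/17})$ bins.

We give a short, self-contained proof of their theorem. The proof also lowers the additive term to $O(\OPT^{13/14})$, which answers a question from their paper. We apply linear grouping to pieces of configurations and let the items of each block spread evenly over the positions of the preceding block. This yields a few fractional bins, from which K\H{o}nig's edge-coloring theorem produces a packing with no conflicts to repair.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of {\em bin packing with partition matroid (BPP)} is a tuple $\cI=(I,\cG,s,k)$. Here $I$ is a set of $n\ge 1$ items, $s:I\to(0,1]$ assigns them rational sizes, $\cG$ partitions $I$ into {\em groups}, and each group $G$ has an integer bound $k(G)\ge1$. A set $C\subseteq I$ is a {\em configuration} if $s(C)=\sum_{\ell\in C}s(\ell)\le 1$ and $|C\cap G|\le k(G)$ for every group $G$. A {\em packing} partitions $I$ into configurations, called {\em bins}. The least number of bins in a packing is denoted by $\OPT$.

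Doron-Arad, Kulik and Shachnai~\cite[Theorem~1.1]{DKS22} gave a polynomial-time algorithm for BPP that uses $\OPT+O(\OPT/(\ln\ln\OPT)^{1/17})$ bins. They asked whether the additive term can be made $O(\OPT^{1-c})$ for a constant $c>0$. We prove their theorem in this stronger form.

\begin{theorem}\label{thm:main}
Every BPP instance can be packed in $\OPT+O(\OPT^{13/14})$ bins by a deterministic polynomial-time algorithm. In particular, the number of bins is $\OPT+O\!\left(\OPT/(\ln\ln\OPT)^{1/17}\right)$.
\end{theorem}

The proof also gives an asymptotic fully polynomial-time approximation scheme (AFPTAS) whose additive term is polynomial in the inverse accuracy (Lemma~\ref{lem:afptas}). We use only two results without proof: K\H{o}nig's edge-coloring theorem and the polynomial solvability of explicit linear programs.

\subsection{Techniques}

We start from a list of configurations that covers all items equally often. Each configuration is cut into a few single items and one {\em heap} of small items. As in classic linear grouping, we sort these pieces, divide them into blocks, and move the contents of each block to the positions of the preceding block. Such a move respects the sizes, but it may put too many items of one group together.

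To prevent this, we give each position the {\em average} of the next block. A group that seldom supplies a single item is then spread so thinly that its bound is almost respected. Only a few groups are not of this kind, and each of them is shifted separately. Every configuration thus becomes a fractional bin, which we call a {\em template}. The templates span a space of small dimension, so a few of them cover the instance.

Finally, we assign the items to {\em slots} of these templates. The bins that share a template have identical slots. Distributing the items among them is therefore an edge-coloring problem in a bipartite graph, with slots on one side and groups on the other. One coloring handles large and small items together. This removes three major parts of the proof in~\cite{DKS22}: the reduction to structured instances and its reversal, the analysis of the vertices of the prototype polytope, and the greedy algorithm for small items.

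\subsection{Prior Work}

For classic Bin Packing, linear grouping is due to Fernandez de la Vega and Lueker~\cite{FL81}. Karmarkar and Karp~\cite{KK82} combined grouping with basic solutions of the configuration-LP, as we do, and Hoberg and Rothvoss~\cite{HR17} reached additive error $O(\log\OPT)$.

For BPP with one group, Epstein and Levin~\cite{EL10} gave an AFPTAS. Our heaps resemble their {\em windows}. For the case $k\equiv1$, an asymptotic approximation scheme appears in~\cite{DKS21}. That paper, like the work on scheduling with bag constraints~\cite{DW17,GJK19}, treats a few groups individually and the others together.

The closest work is~\cite{DKS22} and its conference version~\cite{DKS23}; we know of no other proof of the $\OPT+o(\OPT)$ bound. We take three ideas from it. The first is to round the configuration-LP. The second is to evict items until all but a few are small compared with the free space. The third is to apply fractional grouping~\cite{FKS21} separately to the groups that occur most often.

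Our remaining tools are standard: multiplicative weights~\cite{PST95,GK07}, profit scaling for knapsack~\cite{IK75}, the slots of Shmoys and Tardos~\cite{ST93}, and the rounding argument of Beck and Fiala~\cite{BF81}. Using edge colorings to balance two partitions at once is also classical. For general matroids, B\'erczi et al.~\cite{BLRT26} recently balanced the loads of bins up to the size of one item, a guarantee that allows bins to overflow.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines templates. Section~\ref{sec:overview} states three lemmas and derives Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:cover}--\ref{sec:color}, and Section~\ref{sec:discussion} lists open questions. The proofs of two routine claims are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Fix an integer $q\ge2$ and let $\lambda=1-1/q$. Constants in $O(\cdot)$ are absolute, and {\em efficiently} means in time $\poly(|\cI|,q)$, where $|\cI|$ is the encoding length. We may assume that $k(G)\le|G|$ for all groups. We write $y(S)=\sum_{\ell\in S}y_\ell$ for a vector $y$, and $\one_S$ for the indicator vector of a set $S$.

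\begin{definition}
An item $\ell$ of a configuration $C$ is {\em big in $C$} if $s(\ell)>(1-s(C))/q$. The configuration is {\em roomy} if at most $q^2$ of its items are big in it.
\end{definition}

\begin{definition}
Let $I_{>u}=\{\ell\in I\mid s(\ell)>u\}$. The {\em height} of $y\in\mathbb{Q}_{\ge0}^I$ is
\[
h(y)=\int_0^1\ceil{y(I_{>u})}\,du .
\]
We call $y$ a {\em template} if $h(y)\le1$ and $y(G)\le k(G)$ for every group $G$.
\end{definition}

Note that $h(\one_S)=s(S)$, so templates generalize configurations.

\begin{observation}\label{obs:height}
Height is subadditive: $h(y+y')\le h(y)+h(y')$. If $y$ is supported on items of size at most $a$, then
\textnormal{(i)} $h(y)\le a+\sum_{\ell}y_\ell s(\ell)$, and
\textnormal{(ii)} $h(y)\le a$ whenever $y(I)\le1$.
\end{observation}

\begin{proof}
The ceiling function is subadditive. For (i) and (ii), the integrand vanishes when $u\ge a$. When $u<a$, it is at most $1+y(I_{>u})$, and it is at most $1$ if $y(I)\le 1$. Finally, $\int_0^1y(I_{>u})\,du=\sum_\ell y_\ell s(\ell)$.
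\end{proof}

K\H{o}nig's theorem states that the edges of a bipartite multigraph of maximum degree at most $m$ can be partitioned into $m$ matchings. Such a partition can be found in polynomial time~\cite[Chapter~20]{S03}. We also use the fact that a feasible and bounded rational program $\min\{c^\top x\mid Ax=b,\ x\ge0\}$ has an optimal solution whose support indexes linearly independent columns of $A$. Such a {\em basic} solution can be found in polynomial time~\cite{GLS88}.

\section{The Approximation Algorithm}\label{sec:overview}

The algorithm has three steps. The first finds a fractional packing, written as a list in which configurations may repeat.

\begin{lemma}\label{lem:cover}
Algorithm $\Cover$ efficiently finds an integer $M\ge1$ and roomy configurations $C_1,\dots,C_N$ such that every item lies in exactly $M$ of them, and $N/M\le(1+O(1/q))\OPT$.
\end{lemma}

The second step replaces the list by a few templates.

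\begin{lemma}\label{lem:blend}
Given such a list, algorithm $\Blend$ efficiently finds $T=O(q^{13})$ templates $y^1,\dots,y^T$ and rationals $x_1,\dots,x_T\ge0$ such that
\[
\sum_t x_ty^t=\one_I\qquad\text{and}\qquad\sum_t x_t\le(1+O(1/q))\,N/M+O(q^6).
\]
\end{lemma}

The third step loses at most four bins per template.

\begin{lemma}\label{lem:color}
Given templates $y^1,\dots,y^T$ and rationals $x_t\ge0$ with $\sum_t x_ty^t=\one_I$, algorithm $\Color$ finds in polynomial time a packing in at most $\sum_t x_t+4T$ bins.
\end{lemma}

\begin{algorithm}[h]
\caption{$\textsf{Scheme}(\cI,q)$}\label{alg:scheme}
Compute $M$ and $C_1,\dots,C_N$ by $\Cover$\;
Convert them into templates $y^t$ and coefficients $x_t$ by $\Blend$\;
Return the packing that $\Color$ builds from these\;
\end{algorithm}

Combining the three lemmas gives the AFPTAS.

\begin{lemma}\label{lem:afptas}
Algorithm~\ref{alg:scheme} efficiently finds a packing in $(1+O(1/q))\OPT+O(q^{13})$ bins.
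\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:scheme} for $q=2,\dots,n+1$ and keep the best packing. Since $1\le\OPT\le n$, one of the runs has $q=\lceil\OPT^{1/14}\rceil+1$. For this run, both $\OPT/q$ and $q^{13}$ are $O(\OPT^{13/14})$.
\end{proof}

\section{Algorithm \textsf{Cover}}\label{sec:cover}

The algorithm repeatedly picks a configuration of large weight. It uses the following knapsack routine, proved in Appendix~\ref{app:cover}.

\begin{claim}\label{clm:knapsack}
Given a nonzero $w\in\mathbb{Q}_{\ge0}^I$, one can find a roomy configuration $C$, consisting of items of positive weight, with $w(C)\ge\lambda^2w(I)/\OPT$. The running time is polynomial in $|\cI|$, $q$ and the encoding length of $w$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $M=nq^2$ and start with an empty list. An item that lies in $c$ configurations of the current list has weight $\lambda^c$ if $c<M$, and weight $0$ if $c=M$. While some weight is positive, append the configuration given by Claim~\ref{clm:knapsack}. This stops after $N\le nM$ rounds, with every item covered exactly $M$ times. The weights have $O(M\log q)$ bits, so the algorithm is efficient.

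Each item of the chosen configuration loses at least a $1/q$ fraction of its weight. Hence each round multiplies $w(I)$ by at most $1-\lambda^2/(q\OPT)$. Initially $w(I)=n$, and before the last round $w(I)\ge\lambda^M$. Taking logarithms,
\[
\frac{(N-1)\lambda^2}{q\,\OPT}\le\ln n+M\ln\frac1\lambda\le\frac{M}{q^2}+\frac{M}{\lambda q}.
\]
Since $1/M\le\OPT/q$, we get $N/M\le\left(\frac1{\lambda^3}+\frac1{\lambda^2q}+\frac1q\right)\OPT=(1+O(1/q))\OPT$.
\end{proof}

\section{Algorithm \textsf{Blend}}\label{sec:blend}

For a group $G$, let $\beta(G)$ be the number of pairs $(i,\ell)$ such that $\ell\in G$ is big in $C_i$. Call $G$ {\em frequent} if $\beta(G)>k(G)N/q^4$. The configurations are roomy, so $\sum_G\beta(G)\le q^2N$, and therefore
\begin{equation}\label{eq:frequent}
\sum_{G\text{ frequent}}k(G)\le q^6 .
\end{equation}
In particular, there are at most $q^6$ frequent groups.

\paragraph{Pieces.}
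We cut each $C_i$ into {\em pieces} and give each piece a {\em width}. An item that is big in $C_i$, or belongs to a frequent group, is a {\em single} piece, and its width is its size. The other items of $C_i$ together form one piece, its {\em heap}, which may be empty. The width of a heap $P$ is $s(P)+1-s(C_i)$. Thus the widths of the pieces of $C_i$ sum to $1$. As no item of the heap is big in $C_i$,
\begin{equation}\label{eq:heap}
\text{a heap of width at most $a$ has total size at most $a$, and each of its items has size at most $a/q$.}
\end{equation}
The pieces of $C_i$ form {\em row} $i$. Pieces in different rows count as distinct, even if they are equal as sets.

\paragraph{Chains and blocks.}
We divide all pieces among the following {\em chains}, each with a {\em block length} $b$.
\begin{itemize}
\item Each frequent group has its own chain, consisting of the singles from that group, with $b=\ceil{N/q^7}$.
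\item The {\em common chain} consists of all other singles, with $b=\ceil{N/q}$.
\item The {\em heap chain} consists of all heaps, with $b=\ceil{N/q}$.
\end{itemize}
Sort each chain by non-increasing width, and put $b$ {\em dummy} pieces at its front. A dummy contains no items, has width $1$, and forms a new row by itself. Then cut each chain into consecutive {\em blocks} of $b$ pieces, the last of which may be shorter.

By~\eqref{eq:frequent}, the total number of rows is
\begin{equation}\label{eq:rows}
R\le N+q^6\ceil{N/q^7}+2\ceil{N/q}\le(1+3/q)N+q^6+2 .
\end{equation}
Not counting dummies, the chains of the frequent groups hold at most $q^6N$ pieces altogether, and the other two chains hold at most $(q^2+1)N$. A chain with $p$ such pieces has at most $p/b+2$ blocks. So the total number of blocks is
\begin{equation}\label{eq:blocks}
D\le q^{13}+q^3+q+2(q^6+2)=O(q^{13}).
\end{equation}

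\paragraph{Shifting.}
For a block $B$ in a chain of block length $b$, let $B^+$ be the next block of the chain, with $B^+=\emptyset$ if $B$ is last. Let $B(P)$ be the block containing the piece $P$. For each block $B$ and each row $i$, define
\[
\mu^B=\frac1b\sum_{P\in B^+}\one_P,
\qquad\qquad
y^i=\lambda\sum_{P\text{ in row }i}\mu^{B(P)} .
\]
Every piece other than a dummy lies in exactly one block $B^+$, and $|B|=b$ whenever $B^+\ne\emptyset$. Since every item is covered exactly $M$ times,
\begin{equation}\label{eq:sum}
\sum_{i=1}^Ry^i=\lambda\sum_B|B|\,\mu^B=\lambda\sum_P\one_P=\lambda M\,\one_I .
\end{equation}

\begin{claim}\label{clm:template}
Every $y^i$ is a template.
\end{claim}

\begin{proof}
We first bound the height. Let $P$ be a piece of width $a$ in a block $B$. Then $B^+$ consists of at most $b$ pieces, each of width at most $a$. If they are singles, then $\mu^B(I)\le1$, and Observation~\ref{obs:height}(ii) gives $h(\lambda\mu^B)\le a$. If they are heaps, then \eqref{eq:heap} and Observation~\ref{obs:height}(i) give $h(\lambda\mu^B)\le a/q+\lambda a=a$. The widths in a row sum to $1$, so $h(y^i)\le1$ by subadditivity.

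Next, let $G$ be a frequent group. Its items occur only in its own chain. Row $i$ has at most $k(G)$ pieces in that chain, and $\mu^B(G)\le1$ for every block $B$ of it. Hence $y^i(G)\le k(G)$.

Finally, let $G$ be any other group. Its items occur only in the heap chain and the common chain. Row $i$ has at most one piece in the heap chain. There $\mu^B(G)\le k(G)$, because each heap is a subset of a configuration. Row $i$ has at most $q^2$ pieces in the common chain, since each single in that chain is big in its configuration. The whole common chain contains just $\beta(G)$ singles from $G$, so there $\mu^B(G)\le\beta(G)/\ceil{N/q}\le k(G)/q^3$. Hence
\[
y^i(G)\le\lambda\left(k(G)+q^2\cdot\frac{k(G)}{q^3}\right)=\left(1-\frac1{q^2}\right)k(G)\le k(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blend}]
Compute $y^1,\dots,y^R$ and a basic optimal solution $x$ of
\[
\min\Big\{\sum_{i=1}^Rx_i\ \Big|\ \sum_{i=1}^Rx_iy^i=\one_I,\ x\ge0\Big\}.
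\]
This is efficient, as the program has polynomial size. Return the templates with $x_i>0$ and their coefficients. By~\eqref{eq:sum}, setting every variable to $1/(\lambda M)$ is feasible. So \eqref{eq:rows} gives
\[
\sum_ix_i\le \frac{R}{\lambda M}\le(1+O(1/q))\,N/M+O(q^6).
\]
The returned templates are linearly independent and lie in the span of the $D$ vectors $\mu^B$. By~\eqref{eq:blocks}, there are $O(q^{13})$ of them.
\end{proof}

\section{Algorithm \textsf{Color}}\label{sec:color}

We use the following form of Beck--Fiala rounding, proved in Appendix~\ref{app:color}.

\begin{claim}\label{clm:round}
Let $E$ be a finite set partitioned into {\em classes}, and let $z\in\mathbb{Q}_{\ge0}^E$ sum to $1$ on each class. Let $\mathcal F$ be a family of subsets of $E$ such that each element lies in at most two of them. Then one can select, in polynomial time, one element of each class so that every $F\in\mathcal F$ contains fewer than $z(F)+4$ selected elements.
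\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
For each $t$, place the items on the real line in non-increasing order of size, starting at $0$, as consecutive intervals of lengths $y^t_\ell$. For $j=1,\dots,\ceil{y^t(I)}\le n$, the interval $[j-1,j]$ is the {\em slot} $(t,j)$. Let $a_{t,j}$ be the largest size of an item that overlaps this slot in positive length. The items of $I_{>u}$ occupy exactly $[0,y^t(I_{>u})]$, so $a_{t,j}>u$ holds for exactly $\ceil{y^t(I_{>u})}$ values of $j$. Integrating over $u$ gives
\begin{equation}\label{eq:slots}
\sum_ja_{t,j}=h(y^t)\le1 .
\end{equation}

Let $E$ be the set of triples $(\ell,t,j)$ such that $\ell$ overlaps slot $(t,j)$ in positive length, and let $z_{\ell,t,j}$ be $x_t$ times this length. The triples of an item $\ell$ form a class, on which $z$ sums to $\sum_tx_ty^t_\ell=1$. The family $\mathcal F$ has two kinds of sets:
\begin{itemize}
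\item for each slot $(t,j)$, the set of its triples, on which $z$ sums to at most $x_t$;
\item for each $t$ and each group $G$, the set of triples $(\ell,t,j)$ with $\ell\in G$, on which $z$ sums to $x_ty^t(G)\le x_tk(G)$.
\end{itemize}
Each triple lies in one set of each kind. So Claim~\ref{clm:round} assigns every item $\ell$ to a slot $(t,j)$ with $s(\ell)\le a_{t,j}$. Put $m_t=\ceil{x_t}+3$. Since counts are integers, each slot $(t,j)$ receives at most $m_t$ items. Likewise, the slots of template $t$ together receive at most $\ceil{x_t}k(G)+3\le m_tk(G)$ items of each group $G$.

Fix $t$. For each group $G$, split its items assigned to $t$ into at most $k(G)$ {\em parts} of at most $m_t$ items each. Form a bipartite multigraph on the slots and the parts, in which each item assigned to $t$ is an edge joining its slot to its part. All degrees are at most $m_t$, so K\H{o}nig's theorem partitions these items into $m_t$ matchings. A matching has at most one item per slot, so its size is at most $1$ by~\eqref{eq:slots}. It has at most one item per part, and hence at most $k(G)$ items of each group $G$. Thus each matching is a configuration. Over all $t$, we obtain a packing in at most $\sum_tm_t\le\sum_tx_t+4T$ bins.
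\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that grouping, a basic solution and an edge coloring suffice to pack a BPP instance in $\OPT+O(\OPT^{13/14})$ bins. The exponent comes from the block count~\eqref{eq:blocks}, where we chose the parameters for convenience. We leave open whether the additive term can be made polylogarithmic in $\OPT$, as it is for classic Bin Packing. Our argument also does not settle the case of a general matroid, raised in~\cite{DKS22}: both the division into chains and the edge coloring use the partition structure.

\appendix

\section{Omitted Proof of Section~\ref{sec:cover}}\label{app:cover}

\begin{proof}[Proof of Claim~\ref{clm:knapsack}]
Ignore the items of weight $0$. Let $w^*$ be the largest weight of a configuration, and $w_{\max}$ the largest weight of an item. Then $w^*\ge w_{\max}$, and averaging over an optimal packing gives $w^*\ge w(I)/\OPT$. Put $\delta=w_{\max}/(nq)$, and give item $\ell$ the integer profit $\lfloor w_\ell/\delta\rfloor\le nq$.

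Order the items so that each group is consecutive. For all $i,c\le n$ and $p\le n^2q$, compute a subset of the first $i$ items of least size that obeys the group bounds, has profit $p$, and contains exactly $c$ items from the group of the $i$-th item (if there is such a subset). The entries for $i$ are obtained from those for $i-1$ by taking or skipping item $i$, with the count $c$ restarting at each new group. Among the entries of size at most $1$, take one of maximum profit. It is a configuration $C'$ with $w(C')\ge w^*-n\delta\ge\lambda w^*$.

If $|C'|\le q^2$, return $C'$. Otherwise, let $H$ consist of $q^2$ items of largest size in $C'$. Obtain $C$ from $C'$ by deleting $q$ items of least weight in $H$. Then $w(C)\ge w(C')-w(H)/q\ge\lambda^2w^*$. Every deleted item is at least as large as every $\ell\in C\setminus H$, so $1-s(C)\ge q\,s(\ell)$ for all such $\ell$. Hence only items of $H$ can be big in $C$, and $C$ is roomy.
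\end{proof}

\section{Omitted Proof of Section~\ref{sec:color}}\label{app:color}

\begin{proof}[Proof of Claim~\ref{clm:round}]
We modify $z$ within $[0,1]^E$, keeping each class sum equal to $1$. Call a coordinate {\em floating} if it lies in $(0,1)$, and suppose there are $f>0$ of these. A class that has a floating coordinate has at least two, so there are at most $f/2$ such classes. At most $2f/5$ sets of $\mathcal F$ have five or more floating coordinates. Since $f/2+2f/5<f$, Gaussian elimination finds a nonzero integer vector $d$, supported on the floating coordinates, that sums to $0$ on all these classes and sets. Move $z$ along $d$ until a floating coordinate reaches $0$ or $1$, and repeat.

After at most $|E|$ moves, $z$ is integral and selects one element of each class. The sum over a set $F\in\mathcal F$ does not change while $F$ has five or more floating coordinates. Afterwards it grows by less than $4$ in total. Each move multiplies a common denominator of $z$ by an entry of $d$, which has polynomially many bits, so the running time is polynomial.
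\end{proof}

\end{document}
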